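\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand\NM{\mathcal{N\!M}}
\newcommand\D{\mathcal{D}}
\newcommand\Ol{\mathcal{O}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\rk{\operatorname{rk}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\def\defn{\begin{definition}\upshape}
\def\edefn{\end{definition}}

\title{Small, $nm$-stable Polish $G$-groups and $G$-fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a small Polish $G$-group of $\NM$-rank $1$ which is simple and all of whose solvable subgroups are countable. So the structure theorems for small, $nm$-stable compact $G$-groups fail for Polish $G$-groups, already in the lowest possible rank.

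We also turn the field of complex numbers into a small Polish $G$-field of $\NM$-rank $1$, and we prove that every uncountable, small, $nm$-stable Polish $G$-field is perfect and large. Conversely, every countable large field of characteristic $0$ is existentially closed in such a field.
\end{abstract}

\section{Introduction}

Krupi\'nski \cite{kr} showed that an action of a Polish group with countably many orbits on finite tuples carries an independence relation, defined by Baire category, which behaves like forking independence. This raises the question of how much of the algebraic part of stability theory holds for such actions. We start with the definitions from \cite{kr} needed to make this precise.

\defn
Let a Polish group $G$ act faithfully on a set $X$, with closed point stabilizers. Then $(X,G)$ is called a {\em Polish structure}. It is {\em small} if each $X^n$ splits into countably many orbits. It is a {\em Polish $G$-group} [{\em compact $G$-group}, {\em Polish $G$-field}] if $X$ is a Polish group [compact group, Polish topological field], and the action is continuous and by automorphisms.
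\edefn

For a finite $A\subseteq X$ and a finite tuple $a$, we write $G_A$ for the pointwise stabilizer of $A$, and $o(a/A)$ for the orbit $G_Aa$.

\defn
For finite $A\subseteq B\subseteq X$, the tuple $a$ is {\em $nm$-independent} from $B$ over $A$ if $\{g\in G_A: ga\in o(a/B)\}$ is non-meager in $G_A$. The {\em $\NM$-rank} is the associated foundation rank: $\NM(a/A)\geq\alpha+1$ iff $a$ is $nm$-dependent over $A$ on some finite $B\supseteq A$ with $\NM(a/B)\geq\alpha$. We put $\NM(X)=\sup_{x\in X}\NM(x/\emptyset)$, and we call a small $(X,G)$ {\em $nm$-stable} if this is an ordinal.
\edefn

For compact groups, these conditions are very restrictive. Continuing the work of Newelski \cite{ne} and Wagner \cite{wa} on the case of compact $G$, Krupi\'nski \cite{kr} proved that small, $nm$-stable compact $G$-groups are solvable-by-finite. Krupi\'nski and Wagner \cite{kw} improved this to nilpotent-by-finite, and to abelian-by-finite when the rank is finite.

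The general problem is to describe small, $nm$-stable {\em Polish} $G$-groups, where finite index has to be replaced by countable index (see \cite[Section 5]{kr} and \cite{do}).

\begin{question}\label{question}
Is every small, $nm$-stable Polish $G$-group abelian-by-countable, or at least solvable-by-countable? Is it so in $\NM$-rank $1$?
\end{question}

Rank $0$ means that the group is countable, so rank $1$ is the first case. It is the counterpart of Reineke's theorem \cite{re} that minimal groups are abelian. Dobrowolski \cite{do} found small, $nm$-stable Polish structures on groups which are not solvable-by-countable. However, his groups have no generic orbits, and so they admit no topology making them Polish $G$-groups. He notes that the algebraic structure of $nm$-stable Polish $G$-groups is unexplored.

Our main result answers all parts of Question \ref{question} negatively. A group is called {\em orderable} if it has a total order invariant under both left and right translations.

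\begin{theorem}\label{Theorem A}
There is a small Polish $G$-group $(H,G)$ with $\NM(H)=1$ such that:
\begin{enumerate}
\item[(i)] $H$ is uncountable, torsion-free and simple as an abstract group,
\item[(ii)] every $a\in H\setminus\{1\}$ has a countable centralizer and an open conjugacy class,
\item[(iii)] every solvable subgroup of $H$ is countable.
\end{enumerate}
Moreover, $H$ can be chosen to contain any given countable orderable group.
\end{theorem}

An uncountable simple group with countable centralizers was built by Gogacz and Krupi\'nski \cite{gk}, in connection with Reineke's theorem for quasi-minimal groups. It is the union of an $\omega_1$-chain of countable groups, and the construction provides neither a Polish topology nor control over orbits.

The other basic algebraic theorem of stability theory is Macintyre's theorem \cite{ma} that infinite $\omega$-stable fields are algebraically closed. The fields in \cite{do} are again not Polish $G$-fields. We show that Polish $G$-fields of rank $1$ exist in abundance, and that the correct replacement for `algebraically closed' is `large'. Recall from \cite{po} that a field $K$ is {\em large} if every smooth $K$-curve with a $K$-point has infinitely many $K$-points.

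\begin{theorem}\label{Theorem B}
Let $k$ be a countable field which is algebraically closed or of characteristic $0$. There is a small Polish $G$-field $(K,G)$ of $\NM$-rank $1$ such that $k\subseteq K$ is fixed pointwise by $G$, the rank $\NM(a/A)$ is the transcendence degree of $k(A,a)$ over $k(A)$, and:
\begin{enumerate}
\item[(i)] if $k$ is algebraically closed, then so is $K$, and two finite tuples lie in the same orbit iff they have the same type over $k$,
\item[(ii)] if $k$ is real closed, then so is $K$,
\item[(iii)] if $k$ is large, then $k$ is existentially closed in $K$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Theorem C}
Every uncountable, small, $nm$-stable Polish $G$-field is perfect and large, and it has only countably many finite extensions up to isomorphism.
\end{theorem}

For $k=\Q^{alg}$, the field $K$ in Theorem \ref{Theorem B} is isomorphic to $\mathbb C$. Thus every complex linear algebraic group is a closed group of finite $\NM$-rank in a small Polish structure, and a rank $1$ geometry need not be locally modular. None of our examples is compact, and the conjectures of \cite{kr,kw} on compact groups are not addressed here.

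Both constructions rest on a criterion proved in Section \ref{towers}. We complete a chain of countable structures, each of which contains infinitesimal deformations of the previous one. The completion is small provided that every deformation of a finite tuple which does not raise its dimension is induced by an automorphism. For fields, dimension is transcendence degree, and the verification is a short exercise in valuation theory. For groups, dimension is the rank of a Jacobian matrix over a division ring containing the group ring. The required property is then a non-commutative constant rank theorem, whose proof takes up most of Section \ref{groups}.

\section{Definitions and facts}

Tuples are always finite, and $[a,b]=aba^{-1}b^{-1}$. By $Acl(A)$ we denote the set of elements whose orbit over $A$ is countable. The following is taken from \cite{kr}; for (iii), see \cite[Section 5, in particular Proposition 5.5]{kr}.

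\begin{fact}\label{basic}
Let $(X,G)$ be a small Polish structure.\\
(i) $\NM(a/A)=0$ iff $a\in Acl(A)$.\\
(ii) $\NM(a/Ab)+\NM(b/A)\leq\NM(ab/A)\leq\NM(a/Ab)\oplus\NM(b/A)$.\\
(iii) If $(X,G)$ is an $nm$-stable Polish $G$-group and $a\in X$, then $o(a/A)$ is non-meager in $X$ iff $\NM(a/A)=\NM(X)$.
\end{fact}

The rest of this section is needed only for Theorem \ref{Theorem A}.

Let $\Gamma$ be an ordered group acting on a field $L$. The formal sums $\sum c_\gamma\gamma$, $c_\gamma\in L$, with well-ordered support form the Malcev--Neumann division ring $L((\Gamma))$, which contains the skew group ring $L*\Gamma$. We let $\D(\Gamma)$ be the division subring of $\Q((\Gamma))$ generated by $\Q\Gamma$.

A division ring containing $L*\Gamma$ and generated by it is {\em Hughes-free} if for every finitely generated subgroup of $\Gamma$ of the form $\Gamma_0\rtimes\langle\gamma\rangle$ with $\gamma\neq1$, the powers of $\gamma$ are left linearly independent over the division subring generated by $L*\Gamma_0$. Since orderable groups are locally indicable, we have the following case of Hughes' theorem \cite{hu} (see also \cite{dhs}).

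\begin{fact}\label{Hughes}
Any two Hughes-free division rings for $L*\Gamma$ are isomorphic over $L*\Gamma$.
\end{fact}

Comparing supports, one sees that $\D(\Gamma)$ is Hughes-free. So it does not depend on the order, and each embedding $\Gamma\to\Gamma'$ of orderable groups extends uniquely to an embedding $\D(\Gamma)\to\D(\Gamma')$, denoted by the same letter. If the group embedding preserves the chosen orders, the extension is computed term by term. For a matrix $M$ over $\Q\Gamma$, let $\rk M$ be its rank over $\D(\Gamma)$.

The next fact is a special case of \cite[Theorem 1.2]{ja}, applied to the subgroup generated by the support of $M$.

\begin{fact}\label{approximation}
Let $q_j:\Gamma\to\Gamma_j$, $j\in\omega$, be homomorphisms of orderable groups whose kernels decrease and have trivial intersection. Then, for every matrix $M$ over $\Q\Gamma$, we have $\rk q_j(M)=\rk M$ for almost all $j$.
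\end{fact}

\defn
A homomorphism $q:\Gamma\to\Gamma'$ of orderable groups is {\em specializing} if $\rk q(M)\leq\rk M$ for all matrices $M$ over $\Q\Gamma$. In this case, $\Ol_q\subseteq\D(\Gamma)$ is the set of elements $uM^{-1}w$, where $u$ is a row, $w$ is a column and $M$ is a square matrix over $\Q\Gamma$ such that $q(M)$ is invertible over $\D(\Gamma')$.
\edefn

The following is a standard part of Cohn's theory of specializations \cite{co}.

\begin{remark}\label{local ring}
$\Ol_q$ is a ring, and $uM^{-1}w\mapsto q(u)q(M)^{-1}q(w)$ is a ring homomorphism $q:\Ol_q\to\D(\Gamma')$. A square matrix over $\Ol_q$ whose image under $q$ is invertible is itself invertible over $\Ol_q$.
\end{remark}
{\em Proof.} The sum and the product of $uM^{-1}w$ and $u'M'^{-1}w'$ have the same form, with a block triangular matrix having diagonal blocks $M$ and $M'$, and these formulas commute with $q$. The element $f=uM^{-1}w$ is non-zero iff the bordered matrix
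$$N=\begin{pmatrix}M&w\\u&0\end{pmatrix}$$
is invertible, and then $-f^{-1}$ is the last entry of $N^{-1}$. So if $q(u)q(M)^{-1}q(w)\neq0$, then $q(N)$ and $N$ are invertible, whence $f\neq0$ and $f^{-1}\in\Ol_q$. Therefore $q$ is well defined, and the elements outside its kernel are units. The last statement follows by Gaussian elimination. \hfill $\blacksquare$

\begin{lemma}\label{semidirect}
Let an orderable group $\Gamma$ act on an ordered $\Q$-vector space $V$ by order-preserving linear maps. Then $V\rtimes\Gamma$ is orderable, and the projection $q:V\rtimes\Gamma\to\Gamma$ is specializing. This applies to every left $\D(\Gamma)$-vector space $V$.
\end{lemma}
{\em Proof.} Order $V\rtimes\Gamma$ lexicographically, comparing the images in $\Gamma$ first. For the last sentence, order $\D(\Gamma)$ by the sign of the lowest coefficient, and order direct sums lexicographically.

Let $F$ be the fraction field of the group algebra of $V$, and $L$ the fraction field of the symmetric algebra of $V$. The map $v\mapsto\exp(\varepsilon v)$ extends to a $\Gamma$-equivariant embedding $F\to L((\varepsilon))$, because these exponentials are eigenvectors of $d/d\varepsilon$ with distinct eigenvalues, and so are linearly independent. Hence $F*\Gamma$ embeds in $\Lambda=L((\Gamma))((\varepsilon))$, where $\varepsilon$ is central.

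For $\Gamma_0\leq\Gamma$, the division ring generated by $F*\Gamma_0$ in $\Lambda$ lies in $L((\Gamma_0))((\varepsilon))$, and the one generated in $\D(V\rtimes\Gamma)$ lies in $\Q((V\rtimes\Gamma_0))$. By comparison of supports, both embeddings of $F*\Gamma$ generate Hughes-free division rings. By Fact \ref{Hughes}, the rank of a matrix $M$ over $\Q[V\rtimes\Gamma]$ can be computed in $\Lambda$. There, $M$ has entries in $L((\Gamma))[[\varepsilon]]$ and reduces to $q(M)$ modulo $\varepsilon$. A square submatrix with invertible reduction is invertible, so $\rk q(M)\leq\rk M$. \hfill $\blacksquare$

\section{Small Polish structures from towers}\label{towers}

\defn
A {\em tower of groups} is a chain $X_0\leq X_1\leq\dots$ of countable groups, together with subgroups $X_n\leq O_n\leq X_{n+1}$ and homomorphisms $\pi_n:O_n\to X_n$ which are the identity on $X_n$. A {\em tower of fields} is defined in the same way, with $O_n$ a valuation ring of $X_{n+1}$. An automorphism $s$ of $X_{n+1}$ is {\em vertical} if $s[O_n]=O_n$ and $\pi_ns=\pi_n$ on $O_n$.
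\edefn

Let $X^{(n)}$ be the set of sequences $(a_m)_{m\geq n}$ such that $a_{m+1}\in O_m$ and $\pi_m(a_{m+1})=a_m$ for all $m\geq n$. It is closed in the product of the discrete spaces $X_m$. Dropping the first term identifies it with a clopen subset of $X^{(n+1)}$. So the {\em completion} $X=\bigcup_nX^{(n)}$ is a Polish space, with a basis formed by the sets $\{a\in X^{(n)}:a_n=c\}$. Constant sequences embed each $X_n$ in $X$.

The termwise operations make $X$ a topological group or field. For inversion in the field case, notice that if $a\in X^{(n)}$ and $a_n\neq0$, then $a_{m+1}$ is a unit of $O_m$ for all $m\geq n$.

\begin{proposition}\label{criterion}
Consider a tower of groups or fields in which no $\pi_n$ is injective. Let $\dim$ be the dimension function of a pregeometry on $\bigcup_nX_n$, and let $S_n$ be countable sets of automorphisms of $X_n$ preserving $\dim$. Assume that for each $n$:
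\begin{enumerate}
\item[(a)] every $s\in S_n$ extends to some $\hat s\in S_{n+1}$ with $\hat s[O_n]=O_n$ and $\pi_n\hat s=s\pi_n$,
\item[(b)] $\dim\pi_n(a)\leq\dim a$ for every tuple $a$ from $O_n$,
\item[(c)] if equality holds in (b), then $a=s(\pi_n(a))$ for some vertical $s\in S_{n+1}$.
\end{enumerate}
For a tuple $a$ from the completion $X$, let $\dim a$ be the eventual value of $\dim a_m$. Then there is $G$ such that $(X,G)$ is a small Polish $G$-group or $G$-field of $\NM$-rank $1$, and:
\begin{enumerate}
\item[(i)] for every tuple $a$ from $X$, almost all $a_m$ lie in the orbit of $a$,
\item[(ii)] for every finite $A\subseteq X$, the set $Acl(A)$ is countable, and all elements outside it have open orbits over $A$,
\item[(iii)] $\NM(a/A)=\dim(Aa)-\dim A$,
\item[(iv)] each element of each $S_n$ extends to an element of $G$, and $G$ fixes every point of $X_0$ which is fixed by all the $S_n$.
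\end{enumerate}
\end{proposition}
{\em Proof.} First, we obtain $G$ as the completion of another tower. Let $G_n$ be the free group on the disjoint union of $S_0,\dots,S_n$. It acts on $X_n$: a generator from $S_m$ acts by the element of $S_n$ obtained from it by applying the operation $s\mapsto\hat s$ exactly $n-m$ times. Let $P_n\leq G_{n+1}$ be generated by $G_n$ and the vertical elements of $S_{n+1}$, and let $\rho_n:P_n\to G_n$ be the retraction killing the latter generators. Then $P_n$ preserves $O_n$, and
$$\pi_n(ga)=\rho_n(g)\pi_n(a)\quad\mbox{for } g\in P_n,\ a\in O_n.$$
So the completion $G$ of the tower $(G_n,P_n,\rho_n)$ acts on $X$ by $(ga)_m=g_ma_m$. This action is continuous, it is by automorphisms, it preserves $\dim$, and (iv) holds. Dividing $G$ by the kernel of the action, we make it faithful.\\[3mm]
{\bf Claim.} If $a$ is a tuple from $X^{(n)}$ and $\dim a_m$ is constant for $m\geq n$, then $a$ and $a_n$ are in the same orbit.\\[2mm]
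{\em Proof of Claim.} By (c), there are vertical $s_m\in S_{m+1}$ with $a_{m+1}=s_ma_m$. Put $g_n=1$ and $g_{m+1}=s_mg_m$. Then $g_{m+1}\in P_m$, $\rho_m(g_{m+1})=g_m$ and $g_ma_n=a_m$. So $g=(g_m)_{m\geq n}$ maps $a_n$ to $a$. \hfill $\square$\\

By (b), the sequence $\dim a_m$ is non-decreasing, and it is bounded by the length of $a$. So the Claim gives (i), and (i) implies smallness.

Let $A\subseteq X$ be finite, and put $cl(A)=\{b\in X:\dim(Ab)=\dim A\}$. We show that $cl(A)$ is countable and that all other elements have open orbits over $A$. By (i), we can assume that $A\subseteq X_n$ for some $n$.

Suppose $b\in cl(A)$. For large $m$, both $b_m$ and $b_{m+1}$ are in the closure of $A$. So the tuple $(A,b_m,b_{m+1})$ has the same dimension as its image $(A,b_m,b_m)$ under $\pi_m$. By (c), $b_{m+1}=b_m$. Thus $b$ belongs to the countable set $\bigcup_mX_m$.

Suppose $b\notin cl(A)$. Choose $m\geq n$ with $b\in X^{(m)}$ and $\dim(Ab_m)=\dim A+1$. If $b'\in X^{(m)}$ and $b'_m=b_m$, then (b) gives $\dim(Ab'_l)=\dim A+1$ for all $l\geq m$. By the Claim, both $(A,b)$ and $(A,b')$ are in the orbit of $(A,b_m)$. Thus $o(b/A)$ is open.

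Since each $\pi_n$ is onto and has a non-trivial kernel, $X$ has no isolated points. So non-empty open sets are uncountable, $cl(A)=Acl(A)$, and (ii) holds. If $A\subseteq B$ and $b\notin Acl(B)$, then $\{g\in G_A:gb\in o(b/B)\}$ is open and non-empty, so $b$ is $nm$-independent from $B$ over $A$. By Fact \ref{basic}(i), $\NM(b/A)$ equals $0$ for $b\in cl(A)$, and $1$ otherwise. Now (iii) follows from Fact \ref{basic}(ii). \hfill $\blacksquare$

\section{A simple group of $\boldsymbol{\NM}$-rank 1}\label{groups}

We use the language of Fox calculus \cite{fo}. Let $\Gamma$ be an orderable group and $V$ a left $\D(\Gamma)$-vector space. A {\em cocycle} is a map $z:\Gamma\to V$ with $z(ab)=z(a)+az(b)$. Let $I_\Gamma$ be the augmentation ideal of $\Q\Gamma$, and put
$$\Omega_\Gamma=\D(\Gamma)\otimes_{\Q\Gamma}I_\Gamma,\qquad d_\Gamma a=1\otimes(a-1).$$
Then $d_\Gamma$ is a cocycle, its image spans $\Omega_\Gamma$, and every cocycle is the composition of $d_\Gamma$ with a linear map.

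\defn
For a tuple $a=(a_1,\dots,a_n)$ from $\Gamma$, let $\dim_\Gamma a$ be the dimension of the span of the $d_\Gamma a_i$. A {\em basis} of $\Gamma$ is a family $(x_i)$ in $\Gamma$ such that $(d_\Gamma x_i)$ is a basis of $\Omega_\Gamma$. An extension $\Gamma\leq\Gamma'$ of orderable groups is {\em strong} if the natural map $\D(\Gamma')\otimes_{\D(\Gamma)}\Omega_\Gamma\to\Omega_{\Gamma'}$ is injective.
\edefn

So $\dim_\Gamma$ is the dimension function of a pregeometry, and it does not change in strong extensions. An automorphism $g$ of $\Gamma$ induces a $g$-semilinear bijection $d_\Gamma a\mapsto d_\Gamma(ga)$ of $\Omega_\Gamma$, and hence preserves $\dim_\Gamma$.

We first need a form of the symmetry of second derivatives: if an element does not depend on a variable, then neither do its partial derivatives. Related questions about kernels of cocycles on free groups are studied in \cite{ja2}.

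\begin{lemma}\label{Schwarz}
Let $\Gamma$ be an ordered group with a basis $(x_i)$, and define cocycles $\partial_i:\Gamma\to\D(\Gamma)$ by $d_\Gamma b=\sum_i(\partial_ib)d_\Gamma x_i$. If $i\neq k$ and $\partial_kb=0$, then $\partial_k\gamma=0$ for every $\gamma$ in the support of the series $\partial_ib$.
\end{lemma}
{\em Proof.} Order $\Gamma\times\Gamma$ lexicographically, comparing the first coordinates first. The two coordinate embeddings and the diagonal embedding of $\Gamma$ give embeddings $f\mapsto f\otimes1$, $f\mapsto1\otimes f$ and $\Delta$ of $\Q((\Gamma))$ in $\Q((\Gamma\times\Gamma))$. The images of the first two commute, and we write $f\otimes h=(f\otimes1)(1\otimes h)$.

For a cocycle $z:\Gamma\to\D(\Gamma)$, define $D_z:\Q((\Gamma))\to\Q((\Gamma\times\Gamma))$ by
$$D_z\Big(\sum c_\gamma\gamma\Big)=\sum c_\gamma\,\gamma\otimes z(\gamma).$$
The right-hand side has well-ordered support by the choice of the order. We have
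\begin{equation*}\tag{$*$}
D_z(fh)=D_z(f)(h\otimes1)+\Delta(f)D_z(h).
\end{equation*}
Indeed, for $f,h\in\Gamma$ this is the cocycle identity, and for series only finitely many pairs of terms contribute to a given first coordinate. By $(*)$, $D_z(f^{-1})=-\Delta(f)^{-1}D_z(f)(f^{-1}\otimes1)$, so $D_z$ maps $\D(\Gamma)$ into $\D(\Gamma\times\Gamma)$.

Let $\tau$ be the automorphism of $\D(\Gamma\times\Gamma)$ exchanging the two factors. Put $y=\partial_i$, $z=\partial_k$, and
$$F(a)=D_z(y(a)),\qquad F'(a)=\tau(D_y(z(a))),\qquad P(a)=y(a)\otimes z(a).$$
From $(*)$ and the cocycle identities, we get
\begin{align*}
F(ac)&=F(a)+\Delta(a)F(c)+ay(c)\otimes z(a),\\
F'(ac)&=F'(a)+\Delta(a)F'(c)+y(a)\otimes az(c),\\
P(ac)&=P(a)+\Delta(a)P(c)+ay(c)\otimes z(a)+y(a)\otimes az(c).
\end{align*}
So $P-F-F'$ is a cocycle with values in $\D(\Gamma\times\Gamma)$, which is a $\D(\Gamma)$-vector space via $\Delta$. On each element of the basis, $y$ and $z$ take values in $\{0,1\}$ and are not both $1$. As $D_y(1)=D_z(1)=0$, this cocycle vanishes on the basis, and hence everywhere.

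If $z(b)=0$, then $P(b)=F'(b)=0$, so $D_z(y(b))=0$. This says exactly that $z$ vanishes on the support of $y(b)$. \hfill $\blacksquare$\\

The next proposition is the main step. It adjoins to a group one infinitesimal element $t$, together with enough `functions of $t$'. The iterated semidirect products in the proof are modeled on the Magnus embedding, and on the solvable groups used in knot theory by Cochran, Orr and Teichner \cite{cot} and by Harvey \cite{ha}.

\begin{proposition}\label{infinitesimal}
Let $A$ be a countable orderable group and $S$ a countable set of its automorphisms. There are a countable, orderable, strong extension $C$ of $A$ and a non-injective retraction $\pi:C\to A$ such that:
\begin{enumerate}
\item[(a)] every $g\in S$ extends to an automorphism $\hat g$ of $C$ with $\pi\hat g=g\pi$,
\item[(b)] $\dim_A\pi(b)\leq\dim_Cb$ for every tuple $b$ from $C$,
\item[(c)] if equality holds in (b), then $b=\varphi(\pi(b))$ for some automorphism $\varphi$ of $C$ with $\pi\varphi=\pi$.
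\end{enumerate}
\end{proposition}
{\em Proof.} Fix a basis $(x_i)_{i\in I}$ of $A$, and let $J=I\cup\{*\}$ with a new index $*$. For a ring $R$, let $R^{(J)}$ be the free left $R$-module with basis $(e_i)_{i\in J}$. Ring homomorphisms are applied to its elements coordinatewise. We identify $\Omega_A$ with $\D(A)^{(I)}\subseteq\D(A)^{(J)}$ by $d_Ax_i=e_i$.

Define groups $B_j$, embeddings $\iota_j:A\to B_j$ and elements $t_j\in B_j$ by $B_0=A$, $\iota_0=id$, $t_0=1$, and
$$B_{j+1}=\D(B_j)^{(J)}\rtimes B_j,\qquad \iota_{j+1}(a)=(\iota_j(d_Aa),\iota_j(a)),\qquad t_{j+1}=(e_*,t_j).$$
By Lemma \ref{semidirect}, each $B_j$ is orderable, and hence so is $B=\varprojlim B_j$. Let $p_j:B\to B_j$ be the projections, and $\pi=p_0$. We identify $A$ with a subgroup of $B$ via $(\iota_j)$, and we put $x_*=t=(t_j)$. Then $\pi$ is a retraction onto $A$, $t\neq1$ and $\pi(t)=1$. Write
$$p_{j+1}(b)=(\delta_j(b),p_j(b)),$$
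so that $\delta_j(bc)=\delta_j(b)+p_j(b)\delta_j(c)$.

By Lemma \ref{semidirect}, the projections $B_l\to B_j$ are specializing. By Fact \ref{approximation}, so are the $p_j$. The same argument, applied to the groups $B_{l+1}\times B_j=\D(B_l)^{(J)}\rtimes(B_l\times B_j)$, $l\in\omega$, shows that $\pi\times id:B\times B_j\to A\times B_j$ is specializing.

For $C\leq B$, put $\Ol(C)=\Ol_{\pi\upharpoonright C}\subseteq\D(C)$. If $\pi(M)$ is invertible, then so is each $p_j(M)$. Hence Remark \ref{local ring} gives ring homomorphisms $p_j:\Ol(C)\to\D(B_j)$. They separate the points of $\Ol(C)$, by Fact \ref{approximation} applied to the bordered matrix from that remark. If $A\leq C$, then $\Ol(C)$ contains $\Ol(A)=\D(A)$, on which $p_j$ agrees with $\iota_j$.

Call a subgroup $C\leq B$ containing $A$ and $t$ {\em good} if:
\begin{enumerate}
\item[1)] for each $b\in C$ there is $db\in\Ol(C)^{(J)}$ with $p_j(db)=\delta_j(b)$ for all $j$,
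\item[2)] for each $b\in C$ we have $\delta_0(b)-d_A(\pi(b))\in\D(A)e_*$,
\item[3)] $\Omega_C$ is spanned by the $d_Cx_i$, $i\in J$.
\end{enumerate}
The vector $db$ in 1) is unique. It suffices to check 1) and 2) for $b$ in a generating set of $C$, since we can take $d(bc)=db+b\,dc$ and $d(b^{-1})=-b^{-1}db$. We have $da=d_Aa$ for $a\in A$, and $dt=e_*$. So $\langle A,t\rangle$ is good, and the union of a chain of good subgroups is good.

Let $C$ be good. Then $d$ is a cocycle with $dx_i=e_i$. By 3), $(x_i)_{i\in J}$ is a basis of $C$, and we can identify $d_C$ with $d:C\to\D(C)^{(J)}$. In particular, $A\leq C$ is strong. Moreover, (b) holds in $C$. Indeed, if $d_A(\pi b_1),\dots,d_A(\pi b_r)$ are independent, then by 2) the matrix with rows $db_1,\dots,db_r$ has an $r\times r$ submatrix with invertible image under $\pi$. This submatrix is invertible by Remark \ref{local ring}.

Write $db=\sum_{i\in J}(\partial_ib)e_i$.\\[3mm]
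{\bf Claim 1.} If $C$ is good, $b\in C$ and $\partial_*b=0$, then $b\in A$.\\[2mm]
{\em Proof of Claim 1.} Let $Z=\{b\in C:\partial_*b=0\}$. We prove by induction on $j$ that $p_j=\iota_j\pi$ on $Z$. For $j=0$ this is trivial. Assume it for $j$, and fix $b\in Z$.

Let $i\in I$, and write $f=\partial_ib$ as $uM^{-1}w$ with $\pi(M)$ invertible. Fix an order on $C$, and order $C\times B_j$ lexicographically, comparing the first coordinates first. The order-preserving embeddings $\alpha,\beta:C\to C\times B_j$ given by
$$\alpha(\gamma)=(\gamma,p_j(\gamma)),\qquad\beta(\gamma)=(\gamma,\iota_j\pi(\gamma))$$
agree on $Z$. By Lemma \ref{Schwarz}, the support of $f$ lies in $Z$. So $\alpha(f)=\beta(f)$.

Let $q=\pi\times id$, and let $\eta:B_j\to A\times B_j$ be the embedding which pairs the projection onto $B_0=A$ with the identity. Then $q\alpha=\eta p_j$ and $q\beta=\eta\iota_j\pi$. Hence $q\alpha(M)$ and $q\beta(M)$ are invertible, and we can apply $q$ to the equality $\alpha(f)=\beta(f)$ in $\Ol_q$. We get $\eta(p_j(f))=\eta(\iota_j\pi(f))$, that is, $p_j(f)=\iota_j\pi(f)$.

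This holds for all coordinates $f$ of $db$. Since $\partial_*b=0$, condition 2) gives $\pi(db)=\delta_0(b)=d_A(\pi b)$. Therefore,
$$\delta_j(b)=p_j(db)=\iota_j(\pi(db))=\iota_j(d_A(\pi b)),$$
and so $p_{j+1}(b)=\iota_{j+1}\pi(b)$. \hfill $\square$\\

Next, we need changes of coordinates. A {\em frame} of a good group $C$ is a family $(u_i)_{i\in J}$ in $C$ such that $u_*=t$, almost all $u_i$ belong to $A$, and $(\pi u_i)_{i\in I}$ is a basis of $A$.

For a frame, $(du_i)_{i\in J}$ is a basis of the module $\Ol(C)^{(J)}$. Indeed, the vectors $d(\pi u_i)$, $i\in I$, together with $e_*$ form a basis of $\D(A)^{(J)}$, and hence of $\Ol(C)^{(J)}$. Let $I_0$ be the finite set of $i\in I$ with $u_i\notin A$. Modulo the remaining basis vectors, $(du_i)_{i\in I_0}$ is obtained from $(d(\pi u_i))_{i\in I_0}$ by a square matrix over $\Ol(C)$. By 2), $\pi$ maps this matrix to the identity, so it is invertible over $\Ol(C)$.

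It follows that a frame is a basis of $C$, and that $(\delta_j(u_i))_{i\in J}$ is a basis of $\D(B_j)^{(J)}$ for every $j$.\\[3mm]
{\bf Claim 2.} Let $C$ be good, $g\in Aut(A)$, and let $(u_i)$, $(y_i)$ be frames of $C$ with $\pi y_i=g\pi u_i$ for all $i$. Then there is $\varphi\in Aut(B)$ such that $\pi\varphi=g\pi$, $\varphi(u_i)=y_i$ for all $i$, and $C'=\langle C,\varphi[C],\varphi^{-1}[C]\rangle$ is good. If $u_i,y_i\in A$ for all $i\in I$, then $\varphi$ extends $g$.\\[2mm]
{\em Proof of Claim 2.} We define automorphisms $\varphi_j$ of $B_j$, starting from $\varphi_0=g$. Given $\varphi_j$, let $\lambda_j$ be the $\varphi_j$-semilinear bijection of $\D(B_j)^{(J)}$ which maps each $\delta_j(u_i)$ to $\delta_j(y_i)$, and put
$$\varphi_{j+1}(v,b)=(\lambda_j(v),\varphi_j(b)).$$
The limit $\varphi$ is an automorphism of $B$ with $\pi\varphi=g\pi$ and $\varphi(u_i)=y_i$. Its inverse arises by the same construction from $g^{-1}$, with the two frames exchanged.

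Let $b\in C$, and write $db=\sum_if_i\,du_i$ with $f_i\in\Ol(C)$. Since $\pi\varphi=g\pi$, we have $\varphi(f_i)\in\Ol(\varphi[C])\subseteq\Ol(C')$. Since $p_j\varphi=\varphi_jp_j$, we get
\begin{equation*}\tag{$**$}
\delta_j(\varphi b)=\lambda_j(\delta_j(b))=\sum_i\varphi_j(p_jf_i)\,\delta_j(y_i)=p_j\Big(\sum_i\varphi(f_i)\,dy_i\Big).
\end{equation*}
So 1) holds for $\varphi b$ in $C'$. By 2) for $b$ and the $u_i$, we have $d_A(\pi b)=\sum_{i\in I}\pi(f_i)d_A(\pi u_i)$. Applying the semilinear map induced by $g$, we obtain
$$d_A(\pi\varphi b)=\sum_{i\in I}g(\pi f_i)\,d_A(\pi y_i).$$
Comparing this with $(**)$ for $j=0$, and using 2) for the $y_i$, we get 2) for $\varphi b$. Finally, $(y_i)=(\varphi u_i)$ is a basis of $\varphi[C]$ which lies in $C$. So $d_{C'}(\varphi b)$ belongs to the span of $d_{C'}[C]$, which is the span of the $d_{C'}x_i$. By symmetry, all of this also holds for $\varphi^{-1}b$. Thus $C'$ is good.

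For the last statement, note that $y_i=gu_i$ for $i\in I$. If $b\in A$, then $f_i\in\D(A)$ and $f_*=0$. Assuming $\varphi_j\iota_j=\iota_jg$, formula $(**)$ gives $\delta_j(\varphi b)=\iota_j(d_A(gb))$, so $\varphi_{j+1}\iota_{j+1}=\iota_{j+1}g$. We conclude by induction. \hfill $\square$\\

Now, we build a chain of countable good groups $C_0=\langle A,t\rangle\leq C_1\leq\dots$ and countable sets $\Phi_0\subseteq\Phi_1\subseteq\dots$ of automorphisms of $B$. For each $g\in S$, put in $\Phi_0$ the automorphism given by Claim 2 for $g$ and the frames $(x_i)$ and $(gx_i)$, with $t$ as the last entry of both.

Suppose $C_n$ and $\Phi_n$ are defined. For each tuple $(b_1,\dots,b_r)$ from $C_n$ with $\dim_A(\pi b_1,\dots,\pi b_r)=r$, extend $\pi b_1,\dots,\pi b_r$ to a basis of $A$ indexed by $I$. This gives a frame, and replacing each $\pi b_l$ by $b_l$ gives a second one. Claim 2 with $g=id$ yields $\varphi$ such that $\pi\varphi=\pi$ and $\varphi(\pi b_l)=b_l$ for $l\leq r$. Add these automorphisms to $\Phi_n$ to obtain $\Phi_{n+1}$. The frames defining the elements of $\Phi_{n+1}$ lie in $C_n$, and the construction in Claim 2 depends only on $g$ and the frames. So, applying Claim 2 countably many times, we find a countable good $C_{n+1}\geq C_n$ containing $\varphi^{\pm1}[C_n]$ for all $\varphi\in\Phi_{n+1}$.

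The group $C=\bigcup_nC_n$ is countable and good, and all elements of $\bigcup_n\Phi_n$ restrict to automorphisms of $C$. It remains to check (c). Let $b$ be a tuple with $\dim_A\pi(b)=\dim_Cb=r$. After reordering, $\dim_A(\pi b_1,\dots,\pi b_r)=r$. By (b), the vectors $db_1,\dots,db_r$ are independent, so their span contains all $db_l$. Take $\varphi\in Aut(C)$ with $\pi\varphi=\pi$ and $\varphi(\pi b_l)=b_l$ for $l\leq r$. For every $l$, the vector $d(\varphi^{-1}b_l)$ then lies in the span of $d(\pi b_1),\dots,d(\pi b_r)$, whence $\partial_*(\varphi^{-1}b_l)=0$. By Claim 1, $\varphi^{-1}b_l\in A$. Therefore $\varphi^{-1}b_l=\pi(\varphi^{-1}b_l)=\pi b_l$. \hfill $\blacksquare$\\

Iterating Proposition \ref{infinitesimal} is already enough to answer Question \ref{question}. To make the group simple, we alternate it with the following extension. The wreath product argument in the proof is classical, cf.\ \cite{hall}.

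\begin{proposition}\label{simple}
Every countable orderable group $C$ has a countable, orderable, strong extension $C^+$ such that all automorphisms of $C$ extend to $C^+$, and the normal closure in $C^+$ of each $a\in C\setminus\{1\}$ contains $C$.
\end{proposition}
{\em Proof.} Let $F$ be obtained from $C$ by adjoining, for each pair $(a,b)$ of non-trivial elements of $C$, three new generators $r,s,w$ and the relation
$$b=[[r,waw^{-1}],s].$$
Let $C^+$ be the quotient of $F$ by the intersection of the kernels of all homomorphisms to orderable groups. It embeds in a product of orderable groups, so it is orderable. Automorphisms of $C$ extend to $F$, and then pass to $C^+$.

To see that $C$ embeds in $C^+$, we solve all the relations in some orderable extension of $C$. Consider the group of sequences $\Z\to C$ which are trivial at all sufficiently negative places, ordered lexicographically. Let $W_0$ be its semidirect product with $\Z$ acting by shifts, and embed $C$ at place $0$. Each $b\in C$ equals $[r,s]$ in $W_0$, where $r$ has value $b$ at all places $\geq0$ and $1$ elsewhere, and $s$ is the shift.

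Let $W_{n+1}=W_n\wr W_0$ be the restricted wreath product, ordered lexicographically, with $W_n$ embedded as the coordinate indexed by $1\in W_0$. Let $\theta_0:W_0\to W_1$ be the isomorphism onto the top group, and let $\theta_{n+1}:W_n\wr W_0\to W_{n+1}\wr W_0$ be induced by $\theta_n$. These embeddings preserve the orders and extend one another. Their union $\theta$ is an order-preserving, injective endomorphism of $\bigcup_nW_n$. The corresponding ascending HNN-extension is the semidirect product of an ordered group with $\Z$ acting by order automorphisms, so it is orderable. Let $w$ be its stable letter. For $a\neq1$, the element $waw^{-1}=\theta_0(a)$ conjugates $W_0$ to another coordinate of $W_1$, which commutes with $W_0$. Hence $[[r,waw^{-1}],s]=[r,s]=b$.

Now, we show that every cocycle $z$ from $C$ to a $\D(C^+)$-vector space $V$ extends to $C^+$. For each relation, put $z(r)=z(w)=0$. This determines $z(c)$, where $c=[r,waw^{-1}]$. The relation is respected iff
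$$(1-csc^{-1})z(c)+(c-b)z(s)=z(b).$$
In $C^+$ we have $c\neq b$, because $c=[c,s]$ would give $c=1$ and $b=1$. So we can solve this equation for $z(s)$. We obtain a homomorphism $F\to V\rtimes C^+$ lifting the quotient map. Its target is orderable by Lemma \ref{semidirect}, so it factors through $C^+$, and this gives the extension of $z$. Taking $V=\D(C^+)\otimes_{\D(C)}\Omega_C$ and $z=1\otimes d_C$, we get a left inverse of the natural map $V\to\Omega_{C^+}$. \hfill $\blacksquare$\\

\noindent
{\em Proof of Theorem \ref{Theorem A}.} Let $X_0$ be any countable orderable group and $S_0=\{id\}$. Given $X_n$ and $S_n$, apply Proposition \ref{infinitesimal} to them to get $C$ and $\pi$. Put $O_n=C$, $\pi_n=\pi$ and $X_{n+1}=C^+$. Let $S_{n+1}$ consist of extensions to $C^+$ of the automorphisms $\hat g$, $g\in S_n$, and of one automorphism $\varphi$ for each tuple as in Proposition \ref{infinitesimal}(c).

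All the extensions are strong, so the functions $\dim_{X_n}$ fit together, and the hypotheses of Proposition \ref{criterion} hold. The completion $H$ is therefore an uncountable, small Polish $G$-group of $\NM$-rank $1$ containing $X_0$.

By Proposition \ref{criterion}(i), any tuple from $H$ can be moved into some $X_n$ by an automorphism. So $H$ is torsion-free. Also, if $a\neq1$ and $b$ are in $X_n$, then $b$ is in the normal closure of $a$ in $X_{n+1}$. So $H$ is simple.

Let $a,b\in H$, $a\neq1$, and put $c=bab^{-1}$. Moving $(a,b)$ into some $X_n$ and applying $d=d_{X_n}$ to $cb=ba$, we get
$$(1-c)\,db=dc-b\,da.$$
Since $1-c$ is invertible in $\D(X_n)$, it follows that $b\in Acl(a,c)$. In particular, the centralizer of $a$ is contained in the countable set $Acl(a)$. If we choose $b\notin Acl(a)$, then $c\notin Acl(a)$, so $o(c/a)$ is open. This orbit lies in the conjugacy class of $a$, so this class is open. We have proved (ii).

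Finally, let $T\leq H$ be solvable and non-trivial. Take a non-trivial, abelian, normal subgroup $N$ of $T$, and $a\in N\setminus\{1\}$. By (ii), $N$ and $C_T(a)$ are countable. As $[T:C_T(a)]\leq|N|$, the group $T$ is countable. \hfill $\blacksquare$

\section{Small, $\boldsymbol{nm}$-stable Polish $\boldsymbol{G}$-fields}

We use two standard facts on valued fields, see \cite{ep}. The extensions of a valuation to the algebraic closure are conjugate. A henselian field of residue characteristic $0$ has no proper, immediate, algebraic extension.\\

\noindent
{\em Proof of Theorem \ref{Theorem B}.} Put $K_0=k$, and let $K_{n+1}$ be the relative algebraic closure of $K_n(x)$ in the Hahn field $K_n((x^{\Q}))$, with a new variable $x$ at each step. With the $x$-adic valuation, $K_{n+1}$ is henselian, its value group is $\Q$, and its residue field is $K_n$. Let $O_n$ be the valuation ring and $\pi_n$ the residue map. Each $K_n$ has transcendence degree $n$ over $k$, and it is algebraically closed or real closed if $k$ is.

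Let $\dim$ be transcendence degree over $k$. We check the hypotheses of Proposition \ref{criterion}. For (a), extend $k$-automorphisms of $K_n$ coefficientwise. Condition (b) holds because $\pi_n$ is a homomorphism of $k$-algebras.

For (c), let $a$ be a tuple from $O_n$ with $\dim a=\dim\pi_n(a)=r$. We can assume that $\pi_na_1,\dots,\pi_na_r$ are algebraically independent over $k$. Extend them to a transcendence basis $u$ of $K_n$ over $k$, and let $y$ be the result of replacing $\pi_na_i$ by $a_i$ for $i\leq r$. Since $\pi_n(y)=u$, the valuation is trivial on $k(y)$. So it is trivial on the relative algebraic closure $F$ of $k(y)$ in $K_{n+1}$, and $\pi_n$ embeds $F$ in $K_n$. This embedding is onto: either $F$ is algebraically closed, or the characteristic is $0$ and Hensel's lemma applies. All entries of $a$ are algebraic over $k(a_1,\dots,a_r)$, so they belong to $F$.

The inverse isomorphism $K_n\to F$ maps $\pi_n(a)$ to $a$. It extends to an isomorphism of valued fields $K_n(x^{\Q})\to F(x^{\Q})$ fixing all powers of $x$. Both fields have transcendence degree $n+1$ over $k$, so $K_{n+1}$ is an immediate algebraic extension of each. Thus $K_{n+1}$ is either the algebraic closure of both or the henselization of both. In each case, the isomorphism extends to an automorphism $s$ of the valued field $K_{n+1}$. Since $\pi_ns$ is the identity on $K_n$, this automorphism is vertical.

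So we can choose recursively countable sets $S_n$ of $k$-automorphisms satisfying (a) and (c). If $k$ is algebraically closed, then for any two tuples from $K_n$ of the same type over $k$ we also put in $S_n$ a $k$-automorphism of $K_n$ mapping one to the other. Proposition \ref{criterion} gives a small Polish $G$-field $(K,G)$ with the required ranks, in which $G$ fixes $k$.

By Proposition \ref{criterion}(i), for a tuple $a$ from $\bigcup_nK_n$, every orbit over $a$ meets $\bigcup_nK_n$. By the Tarski--Vaught test, $\bigcup_nK_n$ is an elementary subfield of $K$. This gives (ii) and the first part of (i). The second part follows from Proposition \ref{criterion}(i),(iv).

Statement (iii) is clear for algebraically closed $k$. In characteristic $0$, $K_{n+1}$ is the henselization of $K_n(x^{\Q})$, so it lies in $\bigcup_mK_n((x^{1/m}))$. By \cite{po}, a large field $L$ is existentially closed in $L((x))$, and a field with a non-trivial henselian valuation is large. So each $K_n$ is existentially closed in $K_{n+1}$, and hence $k$ is existentially closed in $K$. \hfill $\blacksquare$\\

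For Theorem \ref{Theorem C}, we show that $nm$-stability forces a version of Krasner's lemma. In a first order setting, Johnson \cite{jo} proved the analogous statement that infinite fields definable in t-minimal theories are large.

Let $(K,G)$ be an uncountable, small, $nm$-stable Polish $G$-field. It is not discrete, so the zero set of a non-zero polynomial is nowhere dense in $K^d$. Applying Fact \ref{basic} to the additive group $K^d$, we see that for $a,b\in K^d$:
\begin{equation*}\tag{$!$}
\mbox{if $o(a/A)$ is non-meager and $a\in Acl(Ab)$, then $o(b/A)$ is non-meager.}
\end{equation*}
We identify with $K^d$ both the monic polynomials of degree $d$ and the polynomials of degree less than $d$.

\begin{lemma}\label{Krasner}
Let $P\in K[T]$ be monic and separable of degree $d$. Then every monic $P'$ of degree $d$ which is close enough to $P$ is separable, and $K[T]/(P')\cong K[T]/(P)$ as $K$-algebras.
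\end{lemma}
{\em Proof.} We can assume $d\geq2$. Separability is an open condition. For $h\in K[T]$ of degree less than $d$, let $\chi_P(h)$ be the characteristic polynomial of $h$ in $K[T]/(P)$. It depends polynomially on $(P,h)$. If $Q=\chi_P(h)$ is separable, then $K[T]/(Q)\cong K[T]/(P)$, and $\chi_P^{-1}(Q)$ is finite. Since $\chi_P(T)=P$, this is the case for all $h$ outside a nowhere dense set.

We claim that $\chi_P[U]$ is non-meager for every non-empty open $U\subseteq K^d$. Let $A$ be the set of coefficients of $P$. By smallness, there is $h\in U$ such that $o(h/A)$ is non-meager and $\chi_P(h)$ is separable. By $(!)$, the orbit of $\chi_P(h)$ over $A$ is non-meager. Countably many $G_A$-translates of $U$ cover $o(h/A)$, so countably many translates of $\chi_P[U]$ cover this orbit. The claim follows, and it applies equally to any other separable polynomial in place of $P$.

The set $\chi_P[K^d]$ is analytic and non-meager. So it is comeager in some non-empty open set $W$ of separable polynomials. Choose $h$ with $\chi_P(h)\in W$. By continuity, there is an open $U\ni h$ such that $\chi_{P'}[U]\subseteq W$ for all $P'$ close to $P$. By the claim, $\chi_{P'}[U]$ is non-meager, so it meets $\chi_P[K^d]$ in some $Q$. Then $K[T]/(P')\cong K[T]/(Q)\cong K[T]/(P)$. \hfill $\blacksquare$\\

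\noindent
{\em Proof of Theorem \ref{Theorem C}.} Suppose $K$ has characteristic $p>0$. By $(!)$, the subfield of $p$-th powers contains a non-meager orbit. It is analytic, so it is open by Pettis' theorem. Each $a\in K$ equals $(a\varepsilon)/\varepsilon$ for arbitrarily small $\varepsilon\neq0$, so $K$ has no proper open subfield. Thus $K$ is perfect.

By Lemma \ref{Krasner}, non-isomorphic extensions of degree $d$ give disjoint, non-empty, open subsets of $K^d$. Hence there are only countably many of them.

Let $Y$ be a smooth $K$-curve with a $K$-point $c$. Passing to the smooth projective model of the component containing $c$, we can assume that $Y$ is projective and geometrically irreducible. For large $m$, the divisors $(m-1)c$ and $mc$ are very ample. Since $K$ is infinite, Bertini's theorem gives a reduced effective divisor $D\sim(m-1)c$ avoiding $c$, and an effective divisor $D'\sim mc$ disjoint from $c+D$, both defined over $K$. So there is $f\in K(Y)$ whose divisor of zeros is $c+D$.

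The ring $R$ of functions regular outside the poles of $f$ is a finite free $K[f]$-module. The $K$-algebra $R/(f)$ is reduced. Since $K$ is perfect and infinite, this algebra is generated by the image of a single $y\in R$. For $\alpha\in K$, let $P_\alpha$ be the characteristic polynomial of $y$ in $R/(f-\alpha)$. It depends polynomially on $\alpha$, and $P_0$ is separable, with the root $y(c)\in K$. By Lemma \ref{Krasner}, for all $\alpha$ close to $0$ the polynomial $P_\alpha$ is separable and has a root in $K$. Then $R/(f-\alpha)\cong K[T]/(P_\alpha)$, so $f$ takes the value $\alpha$ at some $K$-point of $Y$. There are infinitely many such $\alpha$, and therefore $K$ is large. \hfill $\blacksquare$

\end{document}
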